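# A short proof of existence, uniqueness and blow-up for the porous medium equation under quadratic negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muratori and Punzo proved existence, uniqueness and blow-up theorems for the porous medium equation with logarithmically growing data on Cartan–Hadamard manifolds whose curvature diverges at most quadratically. We give a short proof of all three. One weighted inequality, obtained by integration by parts, gives both uniqueness and the convergence of smooth approximations. Blow-up follows from a linear elliptic minimum principle. No theory of degenerate parabolic equations is used. The proof also removes the extra curvature hypothesis from the uniqueness theorem, which answers a question of Muratori and Punzo.

## 1. The result

Let $m>1$ and $\alpha=1/(m-1)$, so that $m\alpha=\alpha+1$. Write $s^m=|s|^{m-1}s$. Let $M$ be a Cartan–Hadamard manifold of dimension $N\ge2$. Fix $o\in M$ and put $\rho=d(\cdot,o)$ and $B_R=\{\rho<R\}$. We always assume that the radial Ricci curvature satisfies
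$$\operatorname{Ric}_o\ge -C_o(1+\rho^2).\tag{H}$$
For blow-up we also assume that, for some $K_o,R_o>0$, the radial sectional curvatures satisfy
$$\mathrm K_\omega\le -K_o\rho^2\quad\text{outside }B_{R_o}.\tag{S}$$

A *solution* on $[0,T)$ of $u_t=\Delta u^m$ with datum $u_0\in L^\infty_{\rm loc}(M)$ is a function $u\in L^\infty_{\rm loc}(M\times[0,T))$ such that
$$\iint (u\varphi_t+u^m\Delta\varphi)+\int u_0\,\varphi(\cdot,0)=0\qquad\text{for all }\varphi\in C_c^\infty(M\times[0,T)).\tag{1}$$
Solutions may change sign and are not assumed continuous. Suprema and limits of measurable functions are essential ones.

For $r\ge2$ let $\ell_r=\log(r^2+\rho^2)$, a smooth function larger than $1$, and let $\ell=\ell_2$. Put
$$\|f\|_r=\sup_M\frac{|f|}{\ell_r^\alpha},\qquad L(f)=\limsup_{\rho\to\infty}\frac{|f|}{(\log\rho)^\alpha},\qquad L_*(f)=\liminf_{\rho\to\infty}\frac{f}{(\log\rho)^\alpha},$$
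and $X=\{f:\|f\|_2<\infty\}$. We have $\ell_r\ge2\max(\log r,\log\rho)$, and $\ell_r\sim2\log\rho$ at infinity. Hence, for $f\in X$,
$$\|f\|_r\downarrow 2^{-\alpha}L(f)\qquad\text{as }r\to\infty.\tag{2}$$
An *$X$-solution* on $[0,T)$ is a solution such that $u/\ell^\alpha$ is bounded on $M\times(0,\tau)$ for every $\tau<T$.

**Theorem.** *Assume (H). There is $c=c(C_o,N,m)>0$ such that the following holds for every $u_0\in X$.*

**(a) Uniqueness.** *On any interval $[0,T)$ there is at most one $X$-solution with datum $u_0$.*

**(b) Existence.** *Let $T_r=c\|u_0\|_r^{1-m}$ and $T_\infty=\lim_{r\to\infty}T_r=2cL(u_0)^{1-m}\in(0,\infty]$. There is an $X$-solution $u$ on $[0,T_\infty)$, and*
$$\|u(t)\|_r\le(1-t/T_r)^{-\alpha}\|u_0\|_r\qquad\text{for every }r\ge2\text{ and a.e. }t<T_r,\tag{3}$$
$$L(u(t))\le(1-t/T_\infty)^{-\alpha}L(u_0)\qquad\text{for a.e. }t<T_\infty.\tag{4}$$
*In particular, $u$ is global if $L(u_0)=0$.*

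**(c) Blow-up.** *Assume also (S) and $L_*(u_0)>0$. Then $u$ extends to an $X$-solution on an interval $[0,T)$ such that*
$$2c\,L(u_0)^{1-m}\le T\le\overline C\,L_*(u_0)^{1-m},\qquad \overline C=\overline C(K_o,R_o,m),$$
*and*
$$\limsup_{\rho(x)\to\infty}\frac{u(x,t)}{(\log\rho(x))^\alpha}\ge\Big(\frac{2c}{T-t}\Big)^{\alpha}\qquad\text{for a.e. }t<T.\tag{5}$$

### Previous results

The Euclidean theory of growing data is due to Bénilan, Crandall and Pierre [1]. Grillo, Muratori and Punzo [5] treated Cartan–Hadamard manifolds with subquadratic curvature, and proved uniqueness of *bounded* solutions under (H). Uniqueness of bounded solutions is now known to be equivalent to stochastic completeness [4].

Muratori and Punzo [9, Theorems 2.4–2.6] proved:

- part (b);
- part (c), with (5) replaced by the statement that its left side is unbounded as $t\uparrow T$;
- part (a), under the stronger hypothesis $\operatorname{Ric}_o\ge-C_o(1+\rho^2)/\log^2(2+\rho)$.

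The Theorem contains all three statements, with their constant $\underline C$ equal to $c$. (Formula (2) appears in [9] without the factor $2^{-\alpha}$, which affects only constants.) Whether (a) holds under (H) alone is asked in [9, Remark 2.7].

The best later results I know are in [6]. That paper extends existence to general curvature bounds and proves pointwise blow-up on model manifolds. It also answers the uniqueness question in part. In the quadratic case, [6, Corollary 2.6] requires the tight pinching
$$\operatorname{Ric}_o\ge-(N-1)C_0(1+C_0\rho^2),\qquad \mathrm K_\omega\le-C_0(1+C_0\rho^2)+\frac{K}{\log\rho}\quad\text{for large }\rho .$$

### What is new

**Uniqueness.** The proof in [9] uses duality. It smooths a degenerate coefficient, solves backward problems on balls, bounds their normal derivatives by two barriers, removes the smoothing, and iterates in time. Discontinuous solutions need a further argument from [5]. Lemma 2 below replaces all of this and needs only a bound on volume growth. To my knowledge, (a) is new under (H) alone.

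**Existence.** We keep the barrier of [9]. That paper also needs existence and comparison for weak solutions of the degenerate equation on balls, and a weak-convergence argument from [5] for data that change sign. We use only classical solutions, which form a Cauchy sequence by the same Lemma 2.

**Blow-up.** The proof in [9] is an infinite recursion, with a new subsolution and new nonhomogeneous Dirichlet problems at each step. We average the equation once in time and use a linear minimum principle. This bounds the lifetime of every solution that is bounded below, whatever its growth.

Several ideas are borrowed. Testing with the time integral of $u^m-v^m$ is Oleinik's device; see [10, Chapter 5]. The weight in Lemma 2 is a continuous substitute for the iteration over radii in Grigor'yan's uniqueness theorem for the heat equation [3, §9]. Section 6 combines the test-function method [8] with a Khas'minskii-type use of an exhaustion function; see [3].

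## 2. Preliminaries

We use three textbook facts.

**(F1) Laplacian comparison** ([2], [3, §15]). Let $\psi$ be smooth on $[0,\infty)$ and positive on $(0,\infty)$, with $\psi(0)=0$ and $\psi'(0)=1$.

- If $\operatorname{Ric}_o\ge-(N-1)\psi''/\psi$, then $\Delta\rho\le(N-1)\psi'/\psi$ and $\operatorname{vol}B_R\le|\mathbb S^{N-1}|\int_0^R\psi^{N-1}$.
- If $\mathrm K_\omega\le-\psi''/\psi$, then $\Delta\rho\ge(N-1)\psi'/\psi$.

**(F2) Interior regularity.** If $Z,\Delta Z\in L^2(\Omega)$ and $\Omega'\Subset\Omega$, then $Z\in H^2(\Omega')$, with norm at most $C(\Omega',\Omega)(\|Z\|_{L^2}+\|\Delta Z\|_{L^2})$.

**(F3) Nondegenerate equations on a ball.** Let $\phi\in C^\infty(\mathbb R)$ with $\phi'>0$, and let $f\in C_c^\infty(B_R)$. Then $v_t=\Delta\phi(v)$ has a classical solution on $\overline B_R\times[0,\infty)$ with datum $f$ and zero boundary values. This is [7, Chapter V, Theorem 6.1] in normal coordinates. By the classical maximum principle, $v$ lies below any smooth supersolution that dominates it on the parabolic boundary. The corresponding statement holds for subsolutions.

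We also use (1) in the equivalent form
$$u(t)=u_0+\Delta\int_0^tu^m\,ds\qquad\text{in }\mathcal D'(M),\ \text{for a.e. }t.\tag{6}$$
To obtain (6), take $\varphi=\int_t^T\eta\,ds$ in (1), with $\eta\in C_c^\infty(M\times(0,T))$. To recover (1), test (6) with $\varphi_t$.

All the geometry we need is in the next lemma.

**Lemma 1.** *There are constants $C_1$ and $\Lambda=\Lambda(C_o,N,m)>0$ such that*
$$\operatorname{vol}B_R\le e^{C_1R^2}\quad(R\ge1),\qquad\qquad\Delta(\ell_r^{\alpha+1})\le\Lambda\ell_r^\alpha\quad(r\ge2).\tag{7}$$
*If (S) holds, then $\Delta\ell\ge2\kappa$ on $M$ for some $\kappa=\kappa(K_o,R_o)>0$.*

*Proof.* Direct calculation gives $|\nabla\ell_r|\le1$ and
$$\Delta\ell_r=\frac{2(\rho\Delta\rho-1)}{r^2+\rho^2}+\frac{4r^2}{(r^2+\rho^2)^2}.\tag{8}$$
We apply (F1) with $\psi(s)=s\exp\int_0^sq$, for which
$$\psi'/\psi=1/s+q,\qquad\psi''/\psi=q'+2q/s+q^2 .$$

First take $q=ks$ with $k=1+C_o$. Then $\psi''/\psi=3k+k^2s^2\ge C_o(1+s^2)$. This gives the volume bound and $\rho\Delta\rho\le(N-1)(1+k\rho^2)$. By (8), $\Delta\ell_r\le2Nk$, so
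$$\Delta(\ell_r^{\alpha+1})=(\alpha+1)\ell_r^\alpha\Big(\Delta\ell_r+\alpha\frac{|\nabla\ell_r|^2}{\ell_r}\Big)\le(\alpha+1)(2Nk+\alpha)\,\ell_r^\alpha .$$

Under (S), take $q=\delta q_1$, where $q_1\ge0$ is smooth, vanishes on $[0,R_o]$ and equals $s$ for $s\ge2R_o$. Then $\psi''=0$ on $[0,R_o]$. For small $\delta=\delta(K_o,R_o)>0$ we also have $\psi''/\psi\le K_os^2$ for $s\ge R_o$. Hence $\rho\Delta\rho-1\ge\delta\rho\,q_1(\rho)$, and (8) gives a positive lower bound for $\Delta\ell$. ∎

## 3. The weighted inequality

**Lemma 2.** *Fix $\tau,C>0$ and put $A=C\ell$. For all large integers $n$ there are numbers $\varepsilon_n\to0$ and Lipschitz functions $\zeta_n:M\times[0,\tau]\to[0,1]$, vanishing for $\rho\ge n+1$ and tending to $1$ locally uniformly, with the following property.*

*If $g,w$ are measurable functions on $B_{n+3}\times(0,\tau)$ such that*
$$|g|,|w|\le Ce^{\rho},\qquad \Delta\int_0^tg\,ds=w\quad\text{in distributions},$$
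*then*
$$\iint\Big(2gw-\frac{g^2}{A}\Big)\zeta_n^2\le\varepsilon_n.\tag{9}$$

*Proof.* Let $Z=\int_0^tg\,ds$, so that $Z_t=g$ and $\Delta Z=w$. By (F2), $Z\in L^2(0,\tau;H^2_{\rm loc}(B_{n+3}))$.

*Step 1: a crude gradient bound.* Let $\chi_j=\min\{1,(j+1-\rho)_+\}$. For $1\le j\le n+1$ and a.e. $t$, integration by parts and the volume bound give
$$\int_{B_j}|\nabla Z|^2\le\int|\nabla(\chi_jZ)|^2=\int\big(Z^2|\nabla\chi_j|^2-\chi_j^2Zw\big)\le e^{\beta j^2},\tag{10}$$
where $\beta>0$ depends only on $C_1$, $C$ and $\tau$.

*Step 2: an energy inequality.* Let $\zeta$ be Lipschitz and vanish for $\rho\ge n+1$. We claim that
$$0\le\iint\big(|\nabla Z|^2\zeta\zeta_t-\zeta^2Z_t\Delta Z-2\zeta Z_t\nabla Z\cdot\nabla\zeta\big).\tag{11}$$
If $Z\in H^1(0,\tau;H^2_{\rm loc})$, integration by parts in space and $Z(0)=0$ show that the right side equals
$$\tfrac12\iint\partial_t\big(|\nabla Z|^2\zeta^2\big)=\tfrac12\int|\nabla Z(\tau)|^2\zeta(\tau)^2\ge0 .$$
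In general, extend $Z$ by zero to $t<0$ and apply this to $Z^h=h^{-1}\int_{t-h}^tZ\,ds$. As $h\to0$, the functions $Z^h_t,\nabla Z^h,\Delta Z^h$ converge to $Z_t,\nabla Z,\Delta Z$ in $L^2(B_{n+1}\times(0,\tau))$. This proves (11).

Since $4|\zeta g\,\nabla Z\cdot\nabla\zeta|\le\zeta^2g^2/A+4A|\nabla Z|^2|\nabla\zeta|^2$, it follows that
$$\iint\Big(2gw-\frac{g^2}{A}\Big)\zeta^2\le2\iint|\nabla Z|^2\big(\zeta\zeta_t+2A|\nabla\zeta|^2\big).\tag{12}$$

*Step 3: the weight.* Put $\lambda=54\beta C$ and
$$R(t)=n^{\exp(-\lambda t)},\qquad\zeta=\zeta_n=\chi_n\exp\Big(-\frac{\beta\rho^3}{R(t)}\Big).$$
Then $R'=-\lambda R\log R$ and $R(\tau)\le R(t)\le n$. As $n\to\infty$ we have $R(\tau)\to\infty$, so $\zeta_n\to1$ locally uniformly. Take $n$ so large that $R(\tau)\ge2$.

Where $\rho<R(t)$, we have $\chi_n=1$ and $A\le3C\log R$. Therefore
$$\zeta\zeta_t+2A|\nabla\zeta|^2=\frac{\beta\rho^3}{R}\Big(18\beta A\,\frac\rho R-\lambda\log R\Big)\zeta^2\le0 .$$
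Where $\rho\ge R(t)$, we have $\zeta_t\le0$ and $|\nabla\zeta|\le(1+3\beta\rho^2)e^{-\beta\rho^2}$. Apply (10) on each annulus $j\le\rho<j+1$ with $j\le n$. The right side of (12) is then at most
$$\varepsilon_n:=C_2\sum_{j\ge\lfloor R(\tau)\rfloor}j^5\,e^{\beta(j+1)^2-2\beta j^2},\qquad C_2=C_2(\beta,C,\tau).$$
This is the tail of a convergent series, so $\varepsilon_n\to0$. ∎

The nonlinearity enters through one elementary inequality. Let $a,b\in\mathbb R$ satisfy $m\max(|a|,|b|)^{m-1}\le A$, and put $g=a^m-b^m$ and $w=a-b$. Then $g$ and $w$ have the same sign, and $2^{1-m}|w|^m\le|g|\le A|w|$. Hence
$$2gw-\frac{g^2}{A}\ \ge\ gw\ \ge\ 2^{1-m}|a-b|^{m+1}.\tag{13}$$

## 4. Uniqueness: proof of (a)

Let $u,v$ be $X$-solutions with the same datum, and let $\tau<T$. Put $g=u^m-v^m$ and $w=u-v$. By (6), $\Delta\int_0^tg\,ds=w$. For large $C$, the bounds required in Lemma 2 and in (13) hold on $M\times(0,\tau)$. Thus
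$$2^{1-m}\iint|u-v|^{m+1}\zeta_n^2\le\varepsilon_n .$$
Letting $n\to\infty$ gives $u=v$ a.e. on $M\times(0,\tau)$. ∎

## 5. Existence: proof of (b)

We may assume $u_0\ne0$. Let $c=\alpha/\Lambda$ and fix $r\ge2$.

*The barrier.* The function $b(t)=(1-t/T_r)^{-\alpha}\|u_0\|_r$ solves $b'=\Lambda b^m$. By (7), $\bar u=b(t)\ell_r^\alpha$ satisfies
$$\bar u_t=\Lambda b^m\ell_r^\alpha\ge\Delta\bar u^m\qquad\text{on }M\times[0,T_r).$$

*Smooth approximations.* Choose odd functions $\phi_j\in C^\infty(\mathbb R)$ with $\phi_j'>0$ and $\phi_j(s)=s^m$ for $|s|\ge1/j$. Then $|\phi_j(s)-s^m|\le j^{-m}$ for all $s$.

Choose $f_j\in C_c^\infty(B_j)$ with $|f_j|\le\bar u(\cdot,0)$ and $f_j\to u_0$ in $L^1_{\rm loc}$. To do so, mollify $(1-1/j)u_0\mathbf 1_{B_{j-1}}$ in normal coordinates at a sufficiently small scale.

Let $u_j$ be the classical solution on $B_j$ given by (F3) for $\phi_j$ and $f_j$. For large $j$ we have $\bar u\ge1/j$, so $\phi_j(\pm\bar u)=\pm\bar u^m$. The maximum principle then gives
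$$|u_j|\le\bar u\qquad\text{on }B_j\times[0,T_r).$$

*Convergence.* Fix $\tau<T_r$. Choose $C$ so that $2\bar u^m+4\bar u\le Ce^\rho$ and $m\bar u^{m-1}\le C\ell$ on $M\times[0,\tau]$. For fixed $n$ and large $i,j$, Lemma 2 applies to
$$g=\phi_i(u_i)-\phi_j(u_j),\qquad w=(u_i-u_j)-(f_i-f_j).$$
On $B_{n+1}\times(0,\tau)$ these functions are uniformly bounded. They differ from $u_i^m-u_j^m$ and $u_i-u_j$ by terms that tend to zero in $L^1$ as $i,j\to\infty$. So (9) and (13) give
$$\limsup_{i,j\to\infty}\ 2^{1-m}\iint|u_i-u_j|^{m+1}\zeta_n^2\le\varepsilon_n .$$
Letting $n\to\infty$ shows that $(u_j)$ is Cauchy in $L^{m+1}(B\times(0,\tau))$ for every ball $B$. Its limit $u$ satisfies $|u|\le\bar u$, which is (3). By local boundedness, $\phi_j(u_j)\to u^m$ in $L^1(B\times(0,\tau))$. Hence $u$ satisfies (1) on $[0,T_r)$.

By (a), the solutions obtained for different $r$ agree where both are defined. They therefore form one $X$-solution on $[0,T_\infty)$. Letting $r\to\infty$ through the integers in (3), and using (2), gives (4). ∎

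The construction also preserves constant lower bounds. For $\gamma\ge0$,
$$u_0\ge-\gamma\quad\Longrightarrow\quad u\ge-\gamma.\tag{14}$$
Indeed, in that case $f_j\ge-\gamma$, and so $u_j\ge-\gamma$ by the maximum principle.

## 6. Blow-up: proof of (c)

**Lemma 3.** *Assume (S). Let $u$ be a solution on $[0,T)$ that is bounded below, and suppose $L_*(u_0)>0$. Then*
$$T\le\overline C\,L_*(u_0)^{1-m},\qquad\overline C=2(\alpha+1)^m/\kappa .$$

*Proof.* Say $u\ge-\gamma$ with $\gamma\ge0$. Fix $0<\tau<T$ and put
$$\theta(t)=(1-t/\tau)^{\alpha+1},\qquad W=\int_0^\tau(u^m+\gamma^m)\,\theta\,dt\ \ge0 .$$
Multiply (6) by $-\theta'=\frac{\alpha+1}{\tau}\theta^{1/m}$ and integrate in time. This gives
$$\Delta W=\frac{\alpha+1}{\tau}\int_0^\tau u\,\theta^{1/m}\,dt-u_0 .$$
In particular $W\in H^2_{\rm loc}(M)$, by (F2).

For $y\ge0$ and $p>0$ we have $y\le py^m+p^{-\alpha}$, as one sees by considering $y\le p^{-\alpha}$ and $y>p^{-\alpha}$ separately. Apply this with $y=u_+\theta^{1/m}$ and $p=\kappa\tau/((\alpha+1)\ell)$, and note that $u_+^m\le u^m+\gamma^m$. In terms of the operator $P=\Delta-\kappa/\ell$, we obtain
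$$PW\le\mu\ell^\alpha-u_0,\qquad\mu=(\alpha+1)^{\alpha+1}(\kappa\tau)^{-\alpha}.$$

Suppose that $\tau>\overline C\,L_*(u_0)^{1-m}$. This says exactly that
$$\mu<2^{-\alpha}L_*(u_0)=\liminf_{\rho\to\infty}u_0/\ell^\alpha .$$
So we can fix $\epsilon>0$ such that $(\mu+\epsilon\Lambda)\ell^\alpha-u_0$ is negative near infinity, and hence bounded above on $M$. For a constant $\sigma>0$, set
$$Y=W+\epsilon\ell^{\alpha+1}-\sigma\ell .$$
Lemma 1 gives $P(\ell^{\alpha+1})\le\Lambda\ell^\alpha$ and $P\ell\ge\kappa$. Hence, for all large $\sigma$,
$$PY\le(\mu+\epsilon\Lambda)\ell^\alpha-u_0-\sigma\kappa\le0 .$$
Since $W\ge0$ and $\ell\to\infty$ at infinity, $Y_-=\max(-Y,0)$ has compact support. Therefore
$$0\ge\int Y_-\,PY=\int\Big(|\nabla Y_-|^2+\frac\kappa\ell\,Y_-^2\Big),$$
and so $Y\ge0$. Thus $W+\epsilon\ell^{\alpha+1}\ge\sigma\ell$ for all large $\sigma$, which is absurd. ∎

*Proof of (c).* The datum $u_0$ is locally bounded and positive near infinity, so $u_0\ge-\gamma$ for some $\gamma\ge0$. Let $T$ be the supremum of the times $T'$ for which there is an $X$-solution on $[0,T')$ with datum $u_0$ and lower bound $-\gamma$. By (a), these solutions form a single $X$-solution $u\ge-\gamma$ on $[0,T)$. The lower bound for $T$ follows from (b) and (14). The upper bound is Lemma 3.

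For a.e. $t<T$, we have $u(t)\in X$ and $u(t)\ge-\gamma$, and (6) holds at time $t$. Continue $u|_{[0,t)}$ by the solution that (b) provides for the datum $u(t)$. The resulting function satisfies (6), so it is an $X$-solution. By (14) it is bounded below by $-\gamma$. The definition of $T$ therefore gives
$$t+2c\,L(u(t))^{1-m}\le T,\qquad\text{that is,}\qquad L(u(t))\ge\Big(\frac{2c}{T-t}\Big)^\alpha .$$
Since $u_0$ and $u$ are bounded below, the absolute values in $L(u_0)$ and $L(u(t))$ can be dropped. This proves (5) and completes the proof of the Theorem. ∎
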